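\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title{The Spectral Threshold for Fast 3-Majority Consensus\\ Is $3/4$, not $n^{-1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the 3-Majority protocol, every vertex of a graph repeatedly samples three neighbors and adopts their majority opinion. With two opinions on the complete graph, consensus takes $O(\log n)$ rounds from every initial configuration. On expanders with nontrivial spectral radius $\lambda$, this was known for $\lambda=O(n^{-1/4})$, which forces degrees of order at least $\sqrt n$. Shimizu and Shiraga asked whether less expansion suffices. We show that it does, and we find the exact threshold. For every fixed $\lambda<3/4$, 3-Majority reaches consensus in $O(\log n)$ rounds from every configuration, on every $\lambda$-expander whose degrees are comparable and exceed a constant. For every $\lambda>3/4$, there are such expanders on which it takes exponential time. We also locate the time at which symmetry breaks. If $\lambda\to0$ at any rate, the start is uniformly random and $t/\log n\to\gamma$, then the absolute bias at time $t$ tends to $0$ for $\gamma<\gamma_*$ and to $1$ for $\gamma>\gamma_*$, where $\gamma_*=1/(2\log(3/2))$. On regular expanders of degree $\omega(\log^2n)$, we identify the random limit in the critical window. Finally, the logarithmic bound extends to 2-Choices and every other monotone quasi-majority rule, once $\lambda$ is below a constant depending on the rule and the degree ratio.
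\end{abstract}

\section{Introduction}

We study how a network agrees on one of two opinions using only local random samples. Let $G=(V,E)$ be a connected graph on $n$ vertices, with random walk matrix $P$ and stationary law $\pi$. At time $t$, vertex $u$ holds an opinion $X_t(u)\in\{-1,1\}$. The \emph{consensus time} $\tau$ is the first time at which all opinions are equal.

\medskip

One of the most studied protocols is \emph{3-Majority}, also called Best-of-three. In each round, every vertex samples three neighbors with replacement and takes their majority opinion. Given $X_t$, the new opinions are independent, and
\begin{equation}\label{eq:maj}
\E[X_{t+1}(u)\mid X_t]=f(h_t(u)),\qquad h_t=PX_t,\qquad f(h)=\frac{3h-h^3}{2}.
\end{equation}
A tie is unstable, because $f'(0)=3/2$. On the complete graph, sampling noise creates a bias $m_t=\sum_u\pi_uX_t(u)$ of order $n^{-1/2}$, and the rule amplifies it in $O(\log n)$ rounds.

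\medskip

Does a sparse expander break ties as quickly? Let $\lambda(G)$ be the largest absolute value of a nontrivial eigenvalue of $P$. The spectral gap determines the drift of $m_t$ only up to an error of order $\lambda(G)^2$. Existing results for expanders therefore assume either an initial bias larger than this error \cite{CER,CERRS}, or $\lambda(G)=O(n^{-1/4})$, so that the error is comparable to the noise \cite{SS20}. Shimizu and Shiraga \cite{SS20} asked whether the worst-case logarithmic bound survives with less expansion. At constant degree, the error bound exceeds the noise by a factor of order $\sqrt n$.

\medskip

We answer this question and identify the transition. Among graphs with comparable, sufficiently large degrees and $\lambda(G)\le\lambda$, the consensus time of 3-Majority in the worst case over graphs and initial opinions is
\[
\begin{cases}
O(\log n), & \lambda<3/4,\\
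e^{\Omega(n)}, & \lambda>3/4.
\end{cases}
\]
The required degree does not depend on $n$. In particular, the first line covers random regular graphs of large constant degree. When $\lambda(G)\to0$, we also show that a random start remains nearly tied for $(1+o(1))\log n/(2\log(3/2))$ rounds, and no start remains nearly tied for longer.

\medskip

Our starting point is Dey's analysis of Oja's algorithm \cite{Dey}. There, unfolding a linearly unstable recursion shows exactly how long a statistic takes to rise above its noise floor. The bias on a sparse graph has no sufficiently accurate closed recursion. We instead unfold a recursion for its \emph{response to changing one opinion}. All terms in this recursion are nonnegative, so errors lower the growth rate without overwhelming the signal. As long as neither opinion has nearly won, a lower bound for the response grows exponentially. But the total response is at most $n$. Hence one opinion must nearly win within $O(\log n)$ rounds.

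\medskip

Section~\ref{sec:variant} treats other monotone rules, including 2-Choices. We do not treat non-monotone rules, more than two opinions, or the boundary case $\lambda=3/4$.

\section{Related Works}

\paragraph{Complete graphs.} Doerr et al.\ \cite{Doerr} proved logarithmic consensus from an arbitrary start for the median rule, which is 2-Choices when there are two opinions. For 3-Majority and many opinions, see \cite{BCNPT,GL} and the survey \cite{BCN}.

\paragraph{Expanders and random graphs.} Cooper, Els\"asser and Radzik \cite{CER} analyzed 2-Choices on regular expanders with initial bias of order $\lambda(G)$. Cooper et al.\ \cite{CERRS} reduced this to order $\lambda(G)^2$. Kang and Rivera \cite{KR} studied 3-Majority from biased independent opinions on graphs of large degree. For arbitrary starts, Schoenebeck and Yu \cite{SY} treated asynchronous rules on dense random graphs. Shimizu and Shiraga \cite{SS20} treated all quasi-majority rules on graphs with balanced degrees and $\lambda(G)=O(n^{-1/4})$.

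The closest work on the threshold is \cite{SS21}. It found a transition for 3-Majority on the two-block stochastic block model, at an edge probability ratio of $1/7$. Its upper bound for arbitrary starts requires constant edge density. Our slow example is a bounded-degree version of their two-block obstruction. The matching upper bound for all expanders is our main contribution. The deterministic process in which every vertex polls all its neighbors is a different model; see \cite{BCOTT,GS}.

\paragraph{Escape from unstable points.} Dey \cite{Dey}, following work on online gradient descent \cite{BGJ}, obtained a sharp logarithmic transition with a Gaussian critical window for online PCA. Our Theorem~\ref{thm:critical} follows his two steps: a central limit theorem in the linear phase, then deterministic tracking. Random initial conditions of this kind also appear in \cite{BCK}. We use the Margulis--Russo derivative formula \cite{Russo}, and the energy behind the period-two property of symmetric networks \cite{GO,MW}.

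\paragraph{Notations.} Graphs are simple and connected, with minimum degree $d$ and maximum degree at most $Rd$, where $R$ is fixed. Thus $1/(Rn)\le\pi_u\le R/n$. For vectors on $V$, write $\av y=\sum_u\pi_uy_u$, $\av{y,z}=\av{yz}$ and $\|y\|^2=\av{y^2}$. The matrix $P$ is self-adjoint, and
\[
\|Py-\av y\|\le\lambda(G)\|y-\av y\|.
\]
Scalar functions and inequalities act coordinatewise. Inside a matrix product, a vector of weights denotes a diagonal matrix. Unless stated otherwise, $C$ denotes a constant depending only on $R$, the rule and the fixed spectral bound.

\section{Main Results}

We set up the recursion for a general rule. A \emph{monotone rule} is a $C^2$ function $b:[0,1]\to[0,1]$ with
\[
b(0)=0,\qquad b'\ge0,\qquad b(q)+b(1-q)\le1.
\]
In configuration $x$, a fraction $q_u=(1-x_u(Px)_u)/2$ of the neighbors of $u$ disagree with $u$. Each vertex independently switches with probability $b(q_u)$. For 3-Majority, $b(q)=3q^2-2q^3$.

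\subsection{Main Recursion}

Let $Q_\mu$ be the product law on $\{-1,1\}^V$ with mean vector $\mu$. The transition operator is
\[
\K F(x)=Q_{\mu(x)}F,\qquad \mu(x)_u=x_u(1-2b(q_u)).
\]
The assumptions on $b$ make $\mu(x)$ nondecreasing in $x$, so $\K$ preserves increasing functions. Define the response of $F$ at $v$ by
\[
\nabla F(x)_v=\frac{F(x^{v\to+1})-F(x^{v\to-1})}{2\pi_v}.
\]
The bias $m(x)=\av x$ has $\nabla m=\one$.

Call $u$ \emph{active} in $x$ if $d^{-1/2}\le b(q_u)\le1-d^{-1/2}$. Set
\[
S(x)_u=1-b(q_u)-b(1-q_u),\qquad
D(x)_u=\bigl(b'(q_u)-\|b''\|_\infty/d\bigr)_+\one\{u\text{ active}\}.
\]
Let $x^v$ be $x$ with $v$ flipped. Obtain $\mu^v(x)$ from $\mu(x)$ by replacing $\mu(x)_u$ with $\mu(x^v)_u$ at each neighbor $u$ of $v$ that is active in $x$. For a possible next configuration $x'$, put
\[
W(x,x')_v=\min\bigl\{1,\ Q_{\mu^v(x)}(x')/Q_{\mu(x)}(x')\bigr\}.
\]
Finally, with $W_t=W(X_t,X_{t+1})$, define the nonnegative matrices
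\[
J_t=W_t\bigl(S(X_t)+PD(X_t)\bigr).
\]

\begin{lemma}\label{lem:rec}
For every increasing $F$ and every configuration $x$,
\begin{equation}\label{eq:rec}
\nabla\K F(x)\ge\E_x\bigl[J_0\nabla F(X_1)\bigr].
\end{equation}
Consequently, for every start and all $1\le s\le t$,
\begin{align}
\E\av{J_s\cdots J_{t-1}\one}&\le n,\label{eq:n}\\
\E\av{1-\mu(X_{s-1})^2,\ J_s\cdots J_{t-1}\one}&\le\sqrt n.\label{eq:sqrtn}
\end{align}
\end{lemma}

These matrices are evaluated along the original trajectory. The factors $W_t$ account for the change that a flipped opinion causes in that trajectory, and they are close to one. Write $\xi_t=h_{t+1}-P\mu(X_t)$. Call round $t$ \emph{$\delta$-quiet} if $\|\xi_t\|\le\delta$ and $\|\one-W_t\|\le\delta$.

\begin{lemma}\label{lem:quiet}
For every $\delta>0$ there is $d_0$ such that, if $d\ge d_0$, each round is $\delta$-quiet with conditional probability at least $1-n^{-1/6}$, whatever the past.
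\end{lemma}

For 3-Majority, $S=0$ and $b'(q_u)=6q_u(1-q_u)=f'((Px)_u)$. An inactive vertex has $\min(q_u,1-q_u)\le d^{-1/4}$. Hence
\begin{equation}\label{eq:D}
0\le f'(h_t)-D(X_t)\le6d^{-1/4}.
\end{equation}

\subsection{Main Theorems}

All theorems in this section concern 3-Majority. The first two identify the spectral threshold.

\begin{theorem}[Fast consensus]\label{thm:fast}
For every $\lambda<3/4$ and $R\ge1$, there are $d_0$ and $C$ with the following property. If $d\ge d_0$ and $\lambda(G)\le\lambda$, then, from every initial configuration,
\[
\Prob(\tau>C\log n)\le1/n\qquad\text{and}\qquad\E\tau\le C\log n.
\]
\end{theorem}

\begin{theorem}[Slow consensus]\label{thm:slow}
For every $\lambda\in(3/4,1)$, there are arbitrarily large $d$ with the following property. There are $c>0$, arbitrarily large $d$-regular graphs with $\lambda(G)\le\lambda$, and initial configurations for which $\Prob(\tau\le e^{cn})\le e^{-cn}$.
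\end{theorem}

We next consider a sequence of graphs with $n\to\infty$, and ask when the bias becomes macroscopic. Define
\[
\gamma_*=\frac1{2\log(3/2)}.
\]

\begin{theorem}[Subcritical phase]\label{thm:sub}
If $X_0$ is uniformly random and $t/\log n\to\gamma<\gamma_*$, then $m_t\to0$ in probability.
\end{theorem}

\begin{theorem}[Supercritical phase]\label{thm:super}
If $\lambda(G)\to0$ and $t/\log n\to\gamma\in(\gamma_*,\infty)$, then $|m_t|\to1$ in probability, uniformly over initial configurations.
\end{theorem}

For the critical window, let $f^{\circ k}$ be the $k$-fold iterate of $f$, and put
\[
\Psi(x)=\lim_{k\to\infty}f^{\circ k}\bigl((2/3)^kx\bigr).
\]
The functions on the right are $1$-Lipschitz, and consecutive ones differ by at most $(4/9)^k|x|^3$. So the limit exists locally uniformly. It satisfies $\Psi'(0)=1$ and $\Psi(3x/2)=f(\Psi(x))$, and it increases from $-1$ to $1$.

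\begin{theorem}[Critical phase]\label{thm:critical}
Suppose that $G$ is $d$-regular, $d/\log^2n\to\infty$, and $\lambda(G)\le\lambda$ for a fixed $\lambda<2/3$. Let $X_0$ be uniformly random. Along any sequence with $t-\gamma_*\log n\to\eta\in\mathbb R$,
\[
m_t\ \Longrightarrow\ \Psi\Bigl(\frac3{\sqrt5}\,(3/2)^\eta Z\Bigr),\qquad Z\sim\mathcal N(0,1).
\]
\end{theorem}

\subsection{Properties of the threshold $3/4$}

Without noise, the local averages follow $h\mapsto Pf(h)$. We will see that its orbits are nearly two-periodic most of the time. The next lemma shows that, for $\lambda<3/4$, every such orbit away from consensus is unstable. We measure instability by the continuous function
\[
\psi(h)=
\begin{cases}
1-1/f'(h), & h^2\le1/3,\\
f'(h)-1, & h^2\ge1/3.
\end{cases}
\]
Lemma~\ref{lem:growth} will turn a positive average of $\psi$ into exponential growth.

\begin{lemma}\label{lem:unstable}
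For every $\lambda<3/4$, there is $c\in(0,1)$ with the following property. Suppose that $\lambda(G)\le\lambda$ and that $g_0,g_1\in[-1,1]^V$ satisfy
\[
g_1=Pf(g_0),\qquad\|Pf(g_1)-g_0\|\le c,\qquad|\av{g_0}|,|\av{g_1}|\le0.99.
\]
Then $\av{\psi(g_0)}+\av{\psi(g_1)}\ge c$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $c\to0$. Along a subsequence, the laws of $g_0,g_1$ under $\pi$ converge to laws $\nu_0,\nu_1$ of a variable $h\in[-1,1]$. Write their means as $m+\Delta$ and $m-\Delta$. Then $|m|\le0.99$, and for $i=0,1$,
\begin{equation}\label{eq:limit}
\E_{\nu_{1-i}}h=\E_{\nu_i}f,\qquad
\Var_{\nu_{1-i}}h\le\lambda^2\Var_{\nu_i}f.
\end{equation}
Below, $\E$ and $\Var$ refer to $(\nu_0+\nu_1)/2$. We have $\E\psi\le0$, and we will show that $\E\psi>0$.

If both variances of $f$ vanish, the laws are point masses forming an orbit of period at most two of the increasing map $f$. Both are then at the fixed point $0$, where $\psi=1/3$. So assume that at least one variance of $f$ is positive.

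Put
\[
u=h^2,\qquad A=u(1-u)(1-3u),\qquad z=4h-3f=(3h^3-h)/2.
\]
Expansion gives $9f^2-16h^2=6A-7z^2$. Averaging the variance bounds in \eqref{eq:limit} and using $\lambda^2<9/16$, we get
\[
6\E A>7(\E z^2-m^2-\Delta^2).
\]
The means of $z$ under $\nu_0,\nu_1$ are $m\pm7\Delta$. Hence $\E z=m$ and $\Var z\ge49\Delta^2$. It follows that
\begin{equation}\label{eq:A}
\E A>\Var z.
\end{equation}

\emph{Step 1: $|m|\le1/5$.} We claim that $A\le(z-1/5)(z-1)$ on $[-1,1]$. For $u\le1/3$, the AM--GM inequality for $7u$, $1-u$, $2-6u$ gives $A\le1/14$; for larger $u$, $A\le0$. If $h\le2/3$, then
\[
z-\tfrac19=\tfrac32(h+\tfrac13)^2(h-\tfrac23)\le0,
\]
so $(z-1/5)(z-1)\ge32/405>1/14$. If $h\ge2/3$, put $r=h(1+h)\in[1,2]$. Since $z\le1$,
\[
(z-\tfrac15)(z-1)-A=\frac{1-h}2\Bigl(z(r-2)+\frac{3r+2}5\Bigr)\ge\frac45(1-h)(r-1)\ge0.
\]
This proves the claim. Taking expectations and using \eqref{eq:A} gives $(m-1/5)(m-1)>0$, so $m<1/5$. Replacing $h$ by $-h$ gives $m>-1/5$.

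\emph{Step 2: a pointwise bound.} We claim that
\begin{equation}\label{eq:psi}
\psi\ge\tfrac94\bigl(A-(z-m)^2\bigr).
\end{equation}
For $u\le1/3$, we have $\psi=(1-3u)/(3(1-u))\ge\frac94A$, because $u(1-u)^2\le4/27$. For $u\ge1/3$, we have
\[
\tfrac94A-\psi=z^2(3-2/u),
\]
which is nonpositive when $u\le2/3$. Now let $u\ge2/3$, so that $2/5\le|z|\le1$. We have $3-2/u\le2u-1\le|z|$. The last inequality holds because $|z|=(3u^{3/2}-u^{1/2})/2$ is convex in $u$, with tangent $2u-1$ at $u=1$. Also $s^{3/2}\le\frac32(s-\frac15)$ on $[2/5,1]$, by convexity and a check of the endpoints. Therefore
\[
z^2(3-2/u)\le|z|^3\le\tfrac94(|z|-\tfrac15)^2\le\tfrac94(z-m)^2.
\]
This proves \eqref{eq:psi}. Together with \eqref{eq:A}, it gives $\E\psi>0$.
\end{proof}

\subsection{Comparison with results on random graphs}

Friedman's theorem \cite{Friedman} states that, for fixed $d\ge3$, a uniformly random $d$-regular graph has $\lambda(G)\le2\sqrt{d-1}/d+o(1)$ with high probability. Theorem~\ref{thm:fast} therefore applies to it for every sufficiently large constant $d$.

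Next, take two equal blocks, with edge probability $p$ inside blocks and $rp$ between them, for fixed $0<r\le1$. If $np/\log n\to\infty$, the degrees are asymptotically equal and $\lambda(G)\to(1-r)/(1+r)$ in probability, by matrix concentration \cite{Oliveira}. This limit is below $3/4$ exactly when $r>1/7$. So the worst-case bound of \cite{SS21} extends from constant $p$ to $p=\omega(\log n/n)$. Moreover, at large degree, no graph with comparable degrees can obstruct consensus at a smaller value of $\lambda$ than two equal communities do.

\section{Variant: 2-Choices and Other Monotone Rules}\label{sec:variant}

In \emph{2-Choices}, a vertex samples two neighbors and switches if both disagree with it. Thus $b(q)=q^2$. For a general rule, put
\[
H(\alpha)=\alpha(1-b(1-\alpha))+(1-\alpha)b(\alpha),\qquad
a=H'(1/2)=1-2b(1/2)+b'(1/2).
\]
Following \cite{SS20}, call the rule \emph{quasi-majority} if
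\[
0<b(1/2)<1,\qquad H(\alpha)<\alpha\text{ on }(0,1/2),\qquad H'(0)<1,\qquad a>1.
\]
Monotone examples include 2-Choices, the majority of any fixed odd number $k\ge3$ of samples, and their lazy versions.

\begin{theorem}\label{thm:general}
Fix a monotone quasi-majority rule and $R\ge1$.
\begin{enumerate}
\item[(i)] There are $\lambda_0>0$ and $C$ such that, if $\lambda(G)\le\lambda_0$, then $\Prob(\tau>C\log n)\le1/n$ from every initial configuration.
\item[(ii)] If $\lambda(G)\to0$ and $t/\log n\to\gamma$ with $1/(2\log a)<\gamma<\infty$, then $|m_t|\to1$ in probability, uniformly over initial configurations.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:super} is part (ii) for 3-Majority, where $a=3/2$.

\section{Proofs and Auxiliary Lemmas}

We first prove the two lemmas on the recursion.

\begin{proof}[Proof of Lemma \ref{lem:rec}]
Since $Q_\mu F$ is affine in each coordinate of $\mu$,
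\begin{equation}\label{eq:russo}
\partial_{\mu_u}Q_\mu F=\pi_uQ_\mu[(\nabla F)_u].
\end{equation}
Fix $v$, and suppose that $x_v=-1$. Then $\mu(x^v)\ge\mu(x)$. Pass from $\mu(x)$ to $\mu(x^v)$ in three stages. First follow $\mu_s=(1-s)\mu(x)+s\mu^v(x)$ for $0\le s\le1$. Then raise coordinate $v$ by $2S(x)_v$. Finally raise the remaining coordinates, which can only increase the expectation of $F$.

Flipping $v$ changes $q_u$ by $P(u,v)\le1/d$ at a neighbor $u$. So the first stage raises coordinate $u$ by at least $2P(u,v)D(x)_u$. Apply \eqref{eq:russo}, divide by $2\pi_v$, and use $\pi_uP(u,v)=\pi_vP(v,u)$. This gives
\begin{equation}\label{eq:interp}
\nabla\K F(x)_v\ge\sum_uP(v,u)D(x)_u\int_0^1Q_{\mu_s}[(\nabla F)_u]\,ds
+S(x)_vQ_{\mu_1}[(\nabla F)_v].
\end{equation}
For the last term, we used that $(\nabla F)_v$ does not depend on coordinate $v$. If $x_v=1$, all means decrease instead, and the same argument gives \eqref{eq:interp}.

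For each $x'$, the function $s\mapsto Q_{\mu_s}(x')$ is a product of nonnegative affine functions. It is log-concave, so its minimum is at an endpoint. Thus
\[
Q_{\mu_s}(x')\ge W(x,x')_v\,Q_{\mu(x)}(x').
\]
Since $\nabla F\ge0$, substituting in \eqref{eq:interp} proves \eqref{eq:rec}.

Now let $F=\K^{t-s}m$. It is increasing, and $|F|\le1$. Iterating \eqref{eq:rec} with the Markov property gives
\[
\nabla F(X_s)\ge\E[J_s\cdots J_{t-1}\one\mid X_0,\dots,X_s].
\]
As $\pi_v(\nabla F)_v\le1$, we obtain \eqref{eq:n}. Given $X_{s-1}$, the law of $X_s$ is $Q_\mu$ with $\mu=\mu(X_{s-1})$. By Cauchy--Schwarz,
\[
Q_\mu\av{1-\mu^2,\nabla F}=\operatorname{Cov}_{Q_\mu}\Bigl(F,\sum_vx_v\Bigr)\le\sqrt n,
\]
which proves \eqref{eq:sqrtn}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quiet}]
Condition on $X_t$. Independence gives $\E\xi_t(v)^2\le1/d$. At an active neighbor of $v$, flipping $v$ changes the switching probability by at most $C/d$. The chi-squared divergence of the new one-coordinate law from the old one is therefore at most $Cd^{-3/2}$. By independence,
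\[
\E(1-W_t(v))^2\le(1+Cd^{-3/2})^{Rd}-1\le Cd^{-1/2}.
\]
Let $Y_v=\xi_t(v)^2+(1-W_t(v))^2\in[0,5]$. Then $\E\av Y\le Cd^{-1/2}$, and so $\Var\av Y\le Cd^{-1/2}$.

The variable $Y_v$ depends only on the new opinions of the neighbors of $v$. It is independent of all but at most $(Rd)^2$ of the variables $Y_{v'}$. Hence
\[
\Var\av Y\le C\min(d^{-1/2},d^2/n)\le Cn^{-1/5}.
\]
For large $d_0$, Chebyshev's inequality and $n>d_0$ give
$\Prob(\av Y>\delta^2)\le C\delta^{-4}n^{-1/5}\le n^{-1/6}$.
\end{proof}

\medskip

The next four lemmas are deterministic. Fix $\lambda<3/4$ and assume that $\lambda(G)\le\lambda$. An \emph{orbit} is a sequence with $\bar h_0=Px$ for some $x\in[-1,1]^V$, and $\bar h_{t+1}=Pf(\bar h_t)$. Put
\[
\bar J_t=P\operatorname{diag}(f'(\bar h_t)).
\]
The orbit is \emph{undecided up to $T$} if $|\av{\bar h_t}|\le0.99$ for all $t\le T$.

\begin{lemma}\label{lem:period}
Every orbit satisfies $\sum_{t\ge1}\|\bar h_{t+2}-\bar h_t\|^2\le12$.
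\end{lemma}

\begin{proof}
Let $x_t=f(\bar h_t)$ and $\Theta(x)=\int_0^xf^{-1}(s)\,ds$. Then $0\le\Theta\le1$, $\Theta''\ge2/3$ on $(-1,1)$, and $\Theta'(x_{t+1})=Px_t$. The energy
\[
\mathcal E_t=\av{\Theta(x_t)}+\av{\Theta(x_{t+1})}-\av{x_t,Px_{t+1}}
\]
lies in $[-1,3]$. By self-adjointness of $P$ and strong convexity of $\Theta$,
\[
\mathcal E_{t-1}-\mathcal E_t\ge\tfrac13\|x_{t+1}-x_{t-1}\|^2\ge\tfrac13\|\bar h_{t+2}-\bar h_t\|^2.
\]
Sum over $t$.
\end{proof}

The next lemma spreads a response from a set of positive measure to almost the whole graph, at bounded cost.

\begin{lemma}\label{lem:spread}
For every $\epsilon\in(0,1)$, there are $\ell\ge1$ and $\kappa\in(0,1)$ with the following property. If $t\ge\ell$, the orbit is undecided up to $t+\ell$, and $\pi(\Omega)\ge\epsilon$, then
\[
\pi\{\bar J_t\cdots\bar J_{t+\ell-1}\one_\Omega<\kappa\}\le\epsilon.
\]
\end{lemma}

\begin{proof}
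Let $w_s=1-\bar h_s^2=\frac23f'(\bar h_s)$. Since $\bar h_s$ is the image under $P$ of a vector in $[-1,1]^V$,
\[
\av{w_s}\ge\tfrac7{16}(1-\av{\bar h_s}^2)\ge1/120\qquad(s\le t+\ell).
\]
The identity $1-f(h)^2=(1-h^2)^2(4-h^2)/4$ and Jensen's inequality give $w_{s+1}\ge\frac34(Pw_s)^2$. Iterating with Jensen's inequality yields
\[
w_s\ge\bigl(\tfrac34P^\ell w_{s-\ell}\bigr)^{2^\ell}.
\]
Set $\kappa_1=320^{-2^\ell}$ and $B_s=\{f'(\bar h_s)<\kappa_1\}$. On $B_s$ we have $P^\ell w_{s-\ell}<1/240$. Chebyshev's inequality gives
\[
\pi(B_s)\le240^2(3/4)^{2\ell}\qquad(\ell\le s\le t+\ell).
\]
Keeping only random walk paths that avoid these sets, we find
\[
\bar J_t\cdots\bar J_{t+\ell-1}\one_\Omega\ge\kappa_1^\ell\Bigl(P^\ell\one_\Omega-\sum_{j=1}^\ell P^j\one_{B_{t+j-1}}\Bigr).
\]
The first term in parentheses is below $\epsilon/2$ on a set of measure at most $4(3/4)^{2\ell}/\epsilon^2$. The sum exceeds $\epsilon/4$ on a set of measure at most $4\ell\cdot240^2(3/4)^{2\ell}/\epsilon$. Choose $\ell$ so that these bounds total at most $\epsilon$, and take $\kappa=\kappa_1^\ell\epsilon/4$.
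\end{proof}

We now obtain growth in a two-periodic environment. A truncation ensures that the growth takes place on a set of positive measure.

\begin{lemma}\label{lem:growth}
Let $g_0,g_1\in[-1,1]^V$ and $c\in(0,1)$. Suppose that $\av{\psi(g_0)}+\av{\psi(g_1)}\ge c$ and $\pi(\Omega)\ge1-c/8$. Put $D_i=f'(g_i)$ and $a_0=1+c/8$. Any alternating product of $k\ge1$ factors $PD_0,PD_1$, applied to $\one_\Omega$, dominates $a_0^{k-1}y$ for some $y\in[0,1]^V$ with $\av y\ge c/4$.
\end{lemma}

\begin{proof}
By symmetry, assume that the rightmost factor is $PD_1$. For $w_i\in[0,1]^V$ vanishing wherever $D_i$ vanishes, define
\[
\Phi(w_0,w_1)=2\av{w_0,Pw_1}-a_0\av{w_0^2/D_0}-a_0\av{w_1^2/D_1},
\]
with $0/0=0$. Since $\av{1-w_0,P(1-w_1)}\ge0$, we have $\av{w_0,Pw_1}\ge\av{w_0}+\av{w_1}-1$. For $w_i^*=\min(1,D_i)$,
\[
2w_i^*-1-(w_i^*)^2/D_i=\psi(g_i),\qquad(w_i^*)^2/D_i\le1.
\]
Consequently,
\[
\Phi(w_0^*,w_1^*\one_\Omega)\ge c-2(a_0-1)-2\pi(\Omega^c)\ge c/2.
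\]
Starting from this pair, update $i=0,1,0,\dots$ in turn by
\[
w_i\leftarrow\min(1,D_iPw_{1-i}/a_0).
\]
Each update maximizes $\Phi$ in that argument, so $\Phi\ge c/2$ throughout. Since $\Phi\le2\min_i\av{w_i}$, both means stay at least $c/4$. Let $w$ be the vector produced by update $k-1$, or $w_1^*\one_\Omega$ if $k=1$. By induction, the alternating product dominates $a_0^{k-1}Pw$. Take $y=Pw$.
\end{proof}

We will twice use the following telescoping bound. Suppose that $A_j,B_j$ have operator norm at most $3/2$ in both $L^2(\pi)$ and $L^\infty$, and that $\|(A_j-B_j)y\|\le\beta\|y\|_\infty$ for all $y$. Then
\begin{equation}\label{eq:tel}
\|(A_1\cdots A_k-B_1\cdots B_k)\one_\Omega\|\le k(3/2)^{k-1}\beta.
\end{equation}

\begin{lemma}\label{lem:block}
There are $\epsilon\in(0,1/8)$ and positive integers $\ell,L$, depending only on $\lambda$, with the following property. If an orbit is undecided up to $\ell+L$ and $\pi(\Omega)\ge1-\epsilon$, then
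\[
\pi\{\bar J_\ell\cdots\bar J_{\ell+L-1}\one_\Omega<3\}\le\epsilon/2.
\]
\end{lemma}

\begin{proof}
Take $c$ from Lemma~\ref{lem:unstable}, and set $\epsilon=c/8$ and $a_0=1+c/8$. Take $\ell,\kappa$ from Lemma~\ref{lem:spread} with parameter $\epsilon/2$. Choose a multiple $k\ge2$ of $\ell$ such that $\kappa a_0^{k-1}c/16\ge2$.

Say that $y\ge0$ has \emph{level $M$} if $y\ge M\one_{\Omega'}$ for some $\Omega'$ with $\pi(\Omega')\ge1-\epsilon$. Divide the times starting at $\ell$ into blocks of length $\ell+k$. The matrices act from the latest time to the earliest. By repeated use of Lemma~\ref{lem:spread}, any block takes level $M$ to level $\kappa^{1+k/\ell}M$.

Call a block \emph{calm} if $\|\bar h_{t+2}-\bar h_t\|\le\beta$ for all its times $t$, where $\beta\le c$ will be chosen shortly. Let $s$ be the first of the last $k$ times in a calm block. Lemmas~\ref{lem:unstable} and \ref{lem:growth} apply to $(\bar h_s,\bar h_{s+1})$. The vector $y$ in Lemma~\ref{lem:growth} satisfies $\pi\{y\ge c/8\}\ge c/8$.

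The function $f'$ is $3$-Lipschitz. So, by \eqref{eq:tel}, the actual product of the last $k$ matrices and the alternating product differ by at most $3k^2(3/2)^k\beta$ in norm on $\one_{\Omega'}$. For small enough $\beta$, Chebyshev's inequality shows that the actual result is at least $a_0^{k-1}c/16$ on a set of measure at least $c/16=\epsilon/2$. Applying Lemma~\ref{lem:spread} to the remaining $\ell$ matrices shows that a calm block doubles the level.

By Lemma~\ref{lem:period}, at most $12/\beta^2$ blocks are not calm. A sufficiently large fixed number of blocks therefore takes level $1$ to level $3$. Let $L$ be their total length. The last step in either kind of block uses Lemma~\ref{lem:spread}, so the final exceptional set has measure at most $\epsilon/2$.
\end{proof}

\medskip

We can now combine this growth with the upper bound \eqref{eq:n}.

\begin{proof}[Proof of Theorem \ref{thm:fast}]
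Take $\epsilon,\ell,L$ from Lemma~\ref{lem:block}. Put $N=\lceil2\log_2n\rceil+1$ and $T=\ell+NL$. We will choose $\delta\le0.02$ small, and then $d_0$ large. Let $\mathcal U$ be the event that rounds $0,\dots,T-1$ are $\delta$-quiet and $|m_t|\le0.98$ for all $t\le T$.

Work on $\mathcal U$. For $0\le j<N$, start an orbit at $\bar h_0=h_{jL}$. Since $f$ is $3/2$-Lipschitz,
\[
\|h_{jL+t}-\bar h_t\|\le2(3/2)^t\delta\qquad(t\le\ell+L).
\]
For small $\delta$, this orbit is undecided up to $\ell+L$. By \eqref{eq:D}, for $t<\ell+L$,
\[
\|(J_{jL+t}-\bar J_t)y\|\le\bigl(\tfrac32\delta+6d^{-1/4}+6(3/2)^t\delta\bigr)\|y\|_\infty.
\]
Choose $\delta$ and $d_0$ so that \eqref{eq:tel}, for $L$ factors, gives an error of at most $\sqrt{\epsilon/2}$. Lemma~\ref{lem:block} and Chebyshev's inequality then imply
\[
\pi\{J_{jL+\ell}\cdots J_{(j+1)L+\ell-1}\one_\Omega<2\}\le\epsilon
\]
for every $\Omega$ with $\pi(\Omega)\ge1-\epsilon$. Apply this for $j=N-1,\dots,0$. On $\mathcal U$, we get
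\[
\av{J_\ell\cdots J_{T-1}\one}\ge(1-\epsilon)2^N\ge n^2.
\]
By \eqref{eq:n}, $\Prob(\mathcal U)\le1/n$. With Lemma~\ref{lem:quiet}, it follows that $|m_t|>0.98$ for some $t\le T$, except with probability $1/n+Tn^{-1/6}$.

It remains to remove the minority. Restart at that time, and assume by symmetry that $m_0>0.98$. Let $r_t=(1-h_t)/2$, so that $\|r_0\|^2\le\av{r_0}<0.01$. Vertex $u$ next takes opinion $-1$ with probability $p_u$, where
\[
p=3r_t^2-2r_t^3\le\min(3r_t^2,\tfrac98r_t).
\]
Whenever $\|r_t\|\le0.1$,
\[
\|Pp\|^2\le\tfrac9{16}\|p\|^2+\av p^2\le\bigl((27/32)^2+0.09\bigr)\|r_t\|^2\le0.81\|r_t\|^2.
\]
A quiet round thus gives $\|r_{t+1}\|\le0.09+\delta/2\le0.1$. Also, by independence, for $d\ge34$,
\[
\E[\|r_{t+1}\|^2\mid X_t]\le\|Pp\|^2+\av p/d\le0.9\|r_t\|^2.
\]
Hence $\E[\|r_t\|^2;\text{ all earlier rounds are quiet}]\le0.9^t$. If any minority vertex remains, $\|r_t\|^2\ge\av{r_t}^2\ge(Rn)^{-2}$. So consensus follows within $C\log n$ more rounds, except with probability $1/n+Cn^{-1/6}\log n$.

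After increasing $d_0$, the total failure probability is at most $n^{-1/7}$, uniformly over starts. Repeating the argument with the Markov property proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Choose positive integers $r_1,r_2$ with $\theta=(r_1-r_2)/(r_1+r_2)\in(3/4,\lambda)$. For large fixed $k$ and large even $N$, Friedman's theorem gives $kr_i$-regular graphs on $N$ vertices whose adjacency matrices $A_i$ have nontrivial eigenvalues $O(\sqrt k)$. Let $G$ have adjacency matrix
\[
\begin{pmatrix}A_1&A_2\\A_2&A_1\end{pmatrix}.
\]
This graph is simple and regular. On vectors that are constant on each half, $P$ has eigenvalues $1$ and $\theta$. On their orthogonal complement, it has norm $O(k^{-1/2})$. So $\lambda(G)=\theta$ for large $k$.

Let $M_t\in[-1,1]^2$ record the mean opinions on the two halves. Then $h_t$ is within $O(k^{-1/2})$ in norm of the vector with values $P_2M_t$ on the halves, where
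\[
P_2=\frac12\begin{pmatrix}1+\theta&1-\theta\\1-\theta&1+\theta\end{pmatrix}.
\]
Hence $\E[M_{t+1}\mid X_t]=f(P_2M_t)+O(k^{-1/2})$, uniformly in $X_t$.

The map $M\mapsto f(P_2M)$ fixes $(x_*,-x_*)$, where $x_*=\theta^{-1}\sqrt{3-2/\theta}\in(0,1)$. Its Jacobian there is $(3/\theta-3)P_2$, of norm less than one because $\theta>3/4$. It therefore contracts a small ball around this point into a strictly smaller ball. Choose the ball to exclude $\pm(1,1)$, and then choose $k$ large. By Hoeffding's inequality, the probability of leaving the ball in one round is at most $e^{-c'n}$, for some $c'>0$. Start inside the ball and take a union bound.
\end{proof}

\medskip

For general rules and small $\lambda(G)$, growth can be proved one round at a time. The sharper bound \eqref{eq:sqrtn} gives the constant in Theorem~\ref{thm:general}(ii).

\begin{proof}[Proof of Theorem \ref{thm:general}]
Small $\lambda(G)$ forces both $n$ and $d$ to be large. Indeed,
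\[
0=\operatorname{tr}P\ge1-n\lambda(G),\qquad
n/(Rd)\le\operatorname{tr}P^2\le1+n\lambda(G)^2.
\]
Fix a small $\epsilon>0$. Take $\lambda(G)\le\epsilon$ small enough that $1/d\le\epsilon$ and Lemma~\ref{lem:quiet} applies with $\delta=\epsilon$.

\emph{Breaking the tie.} Put $s_0=1-2b(1/2)\in[0,1)$ and $D_0=b'(1/2)$, so that $a=s_0+D_0$. Suppose that rounds $0,\dots,T-1$ are $\epsilon$-quiet and $|m_t|\le\epsilon$ for $t\le T$. Then $\|h_t\|\le2\epsilon$. For large $d$, vertices with $h_t(u)$ in a fixed neighborhood of zero are active. Therefore
\[
|S(X_t)-s_0|+|D(X_t)-D_0|\le C(|h_t|+1/d).
\]
It follows that, with $C_0$ independent of $\epsilon$,
\[
\|J_ty-(s_0I+D_0P)y\|\le C_0\epsilon\qquad(y\in[0,1]^V).
\]
Set $C_1=2C_0/(1-s_0)$ and $a'=a-D_0C_1\epsilon$. For small $\epsilon$, we have $a'>1$ and $D_0\lambda(G)\le(1-s_0)/2$.

Let $y=1-e\in[0,1]^V$ with $\|e\|\le C_1\epsilon$, and let $y'=\min(1,J_ty/a')$. Since $D_0\av e\le a-a'$,
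\[
a'(1-y')\le s_0e+D_0|Pe-\av e|+|J_ty-(s_0I+D_0P)y|.
\]
Thus $\|1-y'\|\le\frac12(1+s_0)C_1\epsilon+C_0\epsilon=C_1\epsilon$. Induction gives
\[
J_1\cdots J_{T-1}\one\ge(a')^{T-1}y
\]
for some $y\in[0,1]^V$ with $\|1-y\|\le C_1\epsilon$. The vector $1-\mu(X_0)^2$ is within $C\epsilon$ in norm of the positive constant $1-s_0^2$. By \eqref{eq:sqrtn} and Lemma~\ref{lem:quiet},
\begin{equation}\label{eq:escape}
\Prob(|m_t|\le\epsilon\text{ for all }t\le T)\le C\sqrt n\,(a-D_0C_1\epsilon)^{-T}+Tn^{-1/6}.
\end{equation}

\emph{Removing the minority.} Let $B$ be the set holding the current minority opinion. Put $\alpha=\pi(B)\le(1-\epsilon)/2$ and $r=P\one_B$. Then $\av r=\alpha$ and $\|r-\alpha\|\le\lambda(G)\sqrt\alpha$. The next mass $\alpha'$ of this opinion satisfies
\[
\E\alpha'=\av{b(r)}+\av{\one_B,1-b(r)-b(1-r)}\le H(\alpha)+C\lambda(G)\alpha.
\]
Here we used Taylor's theorem on the first term and Cauchy--Schwarz on the second. The function $H(\alpha)/\alpha$ extends continuously to zero and is below one on $[0,(1-\epsilon)/2]$. So, for small enough $\lambda(G)$, we have $\E\alpha'\le(1-c)\alpha$ with $c=c(\epsilon)>0$. Hoeffding's inequality gives $\alpha'\le(1-\epsilon)/2$, except with probability $e^{-c'n}$. Hence, from any start with $|m_0|\ge\epsilon$,
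\begin{equation}\label{eq:finish}
\E(1-|m_t|)\le(1-c)^t+te^{-c'n}.
\end{equation}

Before consensus, $1-|m_t|\ge2/(Rn)$. For one fixed small $\epsilon$, \eqref{eq:escape} and \eqref{eq:finish} give consensus in $C\log n$ rounds with failure probability at most $n^{-1/7}$. Repetition proves (i).

For (ii), choose $\gamma'<\gamma$ and $\epsilon$ with $\gamma'\log(a-D_0C_1\epsilon)>1/2$. By \eqref{eq:escape}, the absolute bias exceeds $\epsilon$ by time $\gamma'\log n$ with probability tending to one. Apply \eqref{eq:finish} to the remaining time.
\end{proof}

\medskip

For the remaining theorems, we need an upper bound on the response. Write $a=3/2$ and $\rho_t=a^t/\sqrt n$.

\begin{lemma}\label{lem:conc}
Run 3-Majority from a uniformly random start. Suppose that $F(-x)=-F(x)$ and $|\nabla F(x)|\le g$ for all $x$, where $g$ is a fixed vector. Then $F(X_t)$ is centered and sub-Gaussian, with variance proxy
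\[
\frac Rn\sum_{j=0}^ta^{2j}\|P^jg\|^2.
\]
\end{lemma}

\begin{proof}
Centering follows from symmetry. Flipping $v$ changes $\mu(x)_u$ by at most $3P(u,v)$. So \eqref{eq:russo} gives $|\nabla\K F|\le aPg$, and hence $|\nabla\K^jF|\le a^jP^jg$. Reveal the opinions one vertex at a time, in order of rounds. The Doob martingale increment from $X_{t-j}(u)$ has conditional range at most $2\pi_ua^j(P^jg)_u$. Apply Hoeffding's lemma and $\pi_u^2\le(R/n)\pi_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Lemma~\ref{lem:conc} with $g=\one$ gives $\E m_t^2\le\frac95R\rho_t^2$. This tends to zero when $\gamma<\gamma_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Denote the time in the statement by $T$, so that $\rho_T\to a^\eta$. Choose an integer $s$ with $\rho_s\asymp1/\log n$.

\emph{The linear phase.} For $F(x)=(Px)_v$, we can take $g=nP(v,\cdot)$. It satisfies $\|P^jg\|^2\le1+\lambda^{2j}n/d$. Since $a\lambda<1$, Lemma~\ref{lem:conc} gives variance proxy $C(\rho_t^2+1/d)$ for $h_t(v)$. By a union bound, with probability tending to one,
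\begin{equation}\label{eq:sup}
\|h_t\|_\infty^2\le\beta_t^2:=C(\rho_t^2+1/d)\log n\qquad\text{for all }t\le s.
\end{equation}
Let $\varphi_t(h)$ be the cube of $h$ clipped to $[-\beta_t,\beta_t]$. The odd function $x\mapsto\av{\varphi_t(Px)}$ has response bounded by $3\beta_t^2$. Lemma~\ref{lem:conc} gives
\[
\bigl(\E\av{\varphi_t(h_t)}^2\bigr)^{1/2}\le C\beta_t^2\rho_t.
\]
Set $\zeta_0=m_0$ and $\zeta_{t+1}=m_{t+1}-\av{f(h_t)}$. Then $m_{t+1}=am_t-\frac12\av{h_t^3}+\zeta_{t+1}$. On the event \eqref{eq:sup}, unfolding gives
\[
\frac{m_s}{\rho_s}=\sum_{t=0}^sa^{-t}\sqrt n\,\zeta_t-\sum_{t<s}\frac{\av{\varphi_t(h_t)}}{2\rho_{t+1}}.
\]
The last sum has root mean square at most
\[
C\sum_{t<s}\beta_t^2=O(1/\log n+\log^2n/d)\to0.
\]
Given the past, $\sqrt n\,\zeta_t$ is a normalized sum of independent bounded centered variables, with variance at most one. For fixed $t\ge1$, its conditional variance $1-\|f(h_{t-1})\|^2$ tends to one in probability by \eqref{eq:sup}. At $t=0$, the variance equals one. The central limit theorem, applied conditionally, shows that any fixed number of these variables converge jointly to independent standard normals. The variance of the tail of the series is geometrically small, uniformly in $n$. Since $\sum_{t\ge0}a^{-2t}=9/5$,
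\begin{equation}\label{eq:clt}
m_s/\rho_s\Longrightarrow3Z/\sqrt5.
\end{equation}

\emph{The nonlinear phase.} Let $V_t=\|h_t-m_t\|^2$. The Lipschitz bound on $f$ and conditional independence give
\[
\E V_0\le1/d,\qquad\E V_{t+1}\le a^2\lambda^2\E V_t+1/d.
\]
Thus $\E V_t\le C/d$. Taylor's theorem gives $|\av{f(h_t)}-f(m_t)|\le\frac32V_t$, so
\[
\E|m_{t+1}-f(m_t)|\le C/d+n^{-1/2}.
\]
Put $k=T-s$. Then $k\to\infty$ and $a^k=O(\log n)$. It follows that
\[
\E|m_T-f^{\circ k}(m_s)|\le Ca^k(1/d+n^{-1/2})\to0.
\]
Finally, $m_s=a^{-k}\rho_T(m_s/\rho_s)$. The result follows from \eqref{eq:clt} and the locally uniform convergence defining $\Psi$.
\end{proof}

\end{document}
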